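# A Geometric Picture for Fermion Masses and Mixings above the Electroweak Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We associate three vectors with the quark masses and mixings, and prove that the one-loop renormalization group of the Standard Model stretches them without changing their angles. No hierarchy is assumed. In general the vectors are defined relative to running solutions of a one-generation equation. At zero hypercharge coupling they depend on the Yukawa matrices alone; we then solve the evolution exactly and obtain eight independent invariants, where two were known. With hypercharge, we prove that those two are the only invariants built from the quark Yukawa matrices alone, as Harrison, Krishnan and Scott suggested.

---

The Standard Model determines how the Yukawa couplings change with the energy scale, but it does not determine their values. A regularity among these values is therefore most useful when it survives the running, since it can then be tested without knowing the scale at which it originates.

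A well-known regularity is Koide's formula for the charged leptons [1]. Foot [2] read it as the statement that the angle

$$
\cos\vartheta=\frac{\sqrt{m_1}+\sqrt{m_2}+\sqrt{m_3}}{\sqrt{3\,(m_1+m_2+m_3)}}
\tag{1}
$$

between $(\sqrt{m_1},\sqrt{m_2},\sqrt{m_3})$ and $(1,1,1)$ equals $45^\circ$. Esposito and Santorelli [3] introduced such vectors for all the fermions. They showed that the angles between them do not run below the electroweak scale, and observed that the nonlinear evolution above it destroys this property. The running of Koide-type ratios has since been evaluated in detail [4]. The limit $m_{\nu_\mu}/m_{\nu_\tau}\lesssim10^{-2}$, also proposed in [3], is now excluded: oscillation data [5] require the ratio of the two largest neutrino masses to be at least about $0.17$. Our concern is the invariance of the angles.

Above the electroweak scale, let $t=\ln(\mu/\mu_0)/16\pi^2$ and $H_f=Y_fY_f^\dagger$. The one-loop equations are [6]

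$$
\dot Y_u=\Big[\gamma_u+\tfrac32(H_u-H_d)\Big]Y_u ,\qquad
\dot Y_d=\Big[\gamma_d-\tfrac32(H_u-H_d)\Big]Y_d ,
\tag{2}
$$

where

$$
\gamma_u={\rm Tr}(3H_u+3H_d+H_e+H_\nu)-\tfrac{17}{12}g_1^2-\tfrac94g_2^2-8g_3^2,
\qquad
\epsilon\equiv\gamma_d-\gamma_u=g_1^2 ,
\tag{3}
$$

and $\dot g_a=b_ag_a^3$ with $(b_1,b_2,b_3)=(41/6,-19/6,-7)$.

This system has been studied for a long time [7]. Analytic solutions have been obtained by expanding in the observed hierarchies [8, 9], and the fixed points of the mixing matrix have recently been analyzed [10]. Even the reduced system with $g_1=g_2=0$ and no leptons was considered in [8] to have no analytic solution without approximations.

The closest result to ours is due to Harrison, Krishnan and Scott [11]. They found that the eigenvalues of $H_uH_d$ run at a common rate, so that

$$
I_\pm=\frac{{\rm Tr}\,[(H_uH_d)^{\pm1}]}{[\det(H_uH_d)]^{\pm1/3}}
\tag{4}
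$$

are exact one-loop invariants. They suggested, without proof, that no others can be made from the quark Yukawa matrices alone. Further invariants containing the gauge couplings appear in [11, 12].

Here we construct vectors whose angles are preserved by (2). Throughout, $Y_u$ and $Y_d$ are nonsingular, and $t\ge0$ ranges over an interval on which the couplings are finite.

The nonlinear terms in (2) cancel in the product $K=Y_u^\dagger Y_d$:

$$
\dot K=(\gamma_u+\gamma_d)K,\qquad K(t)=s(t)K_0,\qquad s=\exp\int_0^t(\gamma_u+\gamma_d)\,dt' .
\tag{5}
$$

This is the matrix form of the result of [11]. A constant rotation of the right-handed fields therefore makes $K={\rm diag}(k_1,k_2,k_3)$ positive at every scale. We assume $k_1<k_2<k_3$, as is the case in nature. The invariants (4) are equivalent to the ratios $k_1/k_3$ and $k_2/k_3$.

The remaining information is carried by the positive Hermitian matrix

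$$
X=K^{-1/2}\,Y_u^\dagger Y_u\,K^{-1/2}.
\tag{6}
$$

Indeed, the polar decomposition of $Y_uK^{-1/2}$ shows that, up to a common left-handed rotation,

$$
Y_u=X^{1/2}K^{1/2},\qquad Y_d=X^{-1/2}K^{1/2}.
\tag{7}
$$

Every positive $X$ occurs, and the only freedom left is conjugation of $X$ by diagonal phases. Thus $(K,X)$ describes exactly the ten quark masses and mixing parameters.

We also need a reference, which plays the role of $(1,1,1)$ in (1). Let $p_i(t)$ and $q_i(t)$ be the solutions of the scalar equation

$$
\dot x=-\epsilon x+3k_i\,(x^2-1),\qquad p_i(0)=1,\quad q_i(0)=-1 .
\tag{8}
$$

This has the form of the equation for the mass ratio within one unmixed doublet. It feels the mixing only through $k_i(t)=s(t)k_i(0)$. With $P={\rm diag}(p_i)$ and $Q={\rm diag}(q_i)$, define

$$
W=2(P-Q)^{-1}-2(X-Q)^{-1},\qquad
\Theta_{ij}=\frac{W_{ij}}{\sqrt{|W_{ii}W_{jj}|}} .
\tag{9}
$$

We regard $W$ as the matrix of scalar products of three vectors ${\bf w}_1,{\bf w}_2,{\bf w}_3$, for a Hermitian form which may be indefinite. Their angles are measured by $|\Theta_{12}|$, $|\Theta_{23}|$, $|\Theta_{31}|$ and by the phase $\Phi=\arg(\Theta_{12}\Theta_{23}\Theta_{31})$. When speaking of these quantities we assume that the entries of $W(0)$ are nonzero.

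At $t=0$, and at every scale if $g_1=0$, one has $P=-Q=1$, so that

$$
W=(X-1)(X+1)^{-1}.
\tag{10}
$$

Without mixing the three vectors are then orthogonal, and their squared lengths are the asymmetries $(m_u-m_d)/(m_u+m_d)$ and so on.

We shall prove the following four statements.

**(i)** *For arbitrary masses, mixings and gauge couplings,*

$$
W(t)=\Lambda(t)\,W(0)\,\Lambda(t),\qquad
\Lambda=\exp\int_0^t\Big(\frac\epsilon2-3KQ\Big)dt' .
\tag{11}
$$

*The matrix $\Lambda$ is diagonal and positive. Hence each ${\bf w}_i$ is only stretched, and the three angles and the phase $\Phi$ are exactly scale independent.*

**(ii)** *If $g_1=0$, then*

$$
W(t)=e^{\sigma K_0}\,W(0)\,e^{\sigma K_0},\qquad \sigma=3\int_0^t s\,dt' .
\tag{12}
$$

*The eight functions of the Yukawa matrices*

$$
\frac{k_i}{k_3},\quad \ln|W_{ii}|-\frac{k_i}{k_3}\ln|W_{33}|\quad(i=1,2),\qquad
|\Theta_{12}|,\ |\Theta_{23}|,\ |\Theta_{31}|,\ \Phi
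\tag{13}
$$

*are independent invariants. Any smooth function of the quark masses and mixings that is invariant for all $g_2,g_3$ is locally a function of them. If the lepton Yukawa couplings are dropped from (3), the two remaining unknowns $\sigma$ and $s$ are given by*

$$
\int_0^\sigma\Delta(\sigma')^2\,d\sigma'=3\int_0^tG\,dt',\qquad s=\frac{G}{\Delta^2},
\tag{14}
$$

*where*

$$
\Delta(\sigma)=e^{-2\sigma{\rm Tr}K_0}\,\frac{\det(1-W^2)}{\det(1-W(0)^2)},\qquad
G=\Big(\frac{g_2}{g_2(0)}\Big)^{27/19}\Big(\frac{g_3}{g_3(0)}\Big)^{16/7}.
\tag{15}
$$

A factor of $G$ is read as $1$ if its coupling vanishes. By (12), $\Delta$ is a finite sum of exponentials, so the first integral in (14) is elementary. For $g_2=0$ the second is elementary too:

$$
3\int_0^tG\,dt'=\frac{3}{2g_3^2(0)}\Big[1-\big(1+14g_3^2(0)\,t\big)^{-1/7}\Big].
\tag{16}
$$

The reduced system of [8] is thus solved in closed parametric form, with no expansion in masses or mixing angles.

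**(iii)** *When $g_1$ is also allowed to vary, every smooth function of the quark masses and mixings that is invariant for all gauge couplings is locally a function of $I_+$ and $I_-$. Moreover, no smooth relation $f(m_u,\dots,m_b)=0$ with $\nabla f\neq0$ is preserved for all gauge couplings near a point with nondegenerate masses and CP violation.*

Masses here are Yukawa eigenvalues times a fixed constant. The first part of (iii) proves the suggestion of [11], and shows that some reference to the gauge sector is unavoidable in (i). The second part shows that no change of the powers or weights in (1) can restore the invariance for quarks: the mixing must enter.

The functions $p_i,q_i$ depend on the evolution between $\mu_0$ and $\mu$. The last statement controls the error made by replacing them with a power of $g_1$.

**(iv)** *Let $r=(g_1/g_1(0))^{6/41}$ and $\widetilde W=(rX-1)(rX+1)^{-1}$. Define $\widetilde\Theta_{ij}$ from $\widetilde W$ as in (9), and put $w=\min_i|\widetilde W_{ii}|$. As long as the entries of $\widetilde W$ are nonzero, for $\{i,j,l\}=\{1,2,3\}$,*

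$$
\Big|\frac{d\ln\widetilde\Theta_{ij}}{dt}\Big|\le
3(1-r^{-2})\left[\Big(1+\frac1{4w}\Big){\rm Tr}H_d+\frac{rk_l}{2}
\Big|\frac{\widetilde\Theta_{il}\widetilde\Theta_{lj}}{\widetilde\Theta_{ij}}\Big|\right],
\tag{17}
$$

$$
\frac{d|\widetilde W_{ii}|}{dt}\ge-\frac32(1-r^{-2})\,{\rm Tr}H_d .
\tag{18}
$$

The logarithm in (17) is complex, so the bound covers both modulus and phase.

Before giving the proofs, we estimate the angles for the observed quarks. Since $H_uH_dY_u=Y_uK^2$, the columns of $Y_u$ are eigenvectors of $H_uH_d$. For hierarchical masses the first lies along the $d$ quark direction, the third lies along $t$, and the second is orthogonal to $u$ and $b$. To leading order this gives

$$
X_{11}\simeq\frac{m_u}{m_d|V_{ud}|},\qquad X_{22}\simeq\frac{m_c}{m_s|V_{ud}|},\qquad X_{33}\simeq\frac{m_t}{m_b}.
\tag{19}
$$

To the same order, the ratios $|X_{ij}|/\sqrt{X_{ii}X_{jj}}$ for $ij=12,23,31$ are $|V_{us}|,|V_{cb}|,|V_{td}|$, and $|\arg(X_{12}X_{23}X_{31})|$ is the unitarity-triangle angle $\beta$.

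At $\mu_0=M_Z$ we use the central values [13]

$$
\begin{array}{lll}
m_u=1.23\ {\rm MeV},& m_c=0.620\ {\rm GeV},& m_t=168.26\ {\rm GeV},\\
m_d=2.67\ {\rm MeV},& m_s=53.16\ {\rm MeV},& m_b=2.839\ {\rm GeV},
\end{array}
$$

and $g_1=0.357$, together with $|V_{us}|\simeq0.225$, $|V_{cb}|\simeq0.042$, $|V_{td}|\simeq0.0086$ and $\beta\simeq22.5^\circ$ [14]. We find

$$
k_i\simeq(1.1\times10^{-10},\ 1.1\times10^{-6},\ 1.6\times10^{-2}),\qquad W_{ii}\simeq(-0.38,\ 0.84,\ 0.97),
$$

$$
|\Theta_{12}|\simeq0.10,\quad|\Theta_{23}|\simeq3.2\times10^{-3},\quad|\Theta_{31}|\simeq7\times10^{-4},\quad|\Phi|\simeq100^\circ .
\tag{20}
$$

The form has signature $(-,+,+)$, which reflects $m_u<m_d$.

Up to the Planck scale one has $t\le0.25$ and $1-r^{-2}\le0.081$. In the Standard Model ${\rm Tr}H_d$ and the $k_i$ decrease over this range, so ${\rm Tr}H_d\le2.7\times10^{-4}$. As long as $w\ge0.3$ and the last term in the bracket of (17) is below $10^{-5}$, integration gives

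$$
\big|\ln\widetilde\Theta_{ij}(t)-\ln\widetilde\Theta_{ij}(0)\big|<4\times10^{-5},
\tag{21}
$$

and (18) lets $w$ fall by less than $10^{-5}$. Initially $w\simeq0.38$ and that last term is at most about $3\times10^{-7}$, so by continuity both conditions hold throughout. For comparison, $m_t/m_b$ has already grown by $20\%$ at $10^{12}$ GeV [13]. The bound (21) concerns the one-loop flow; two-loop effects are not included and may well be larger.

For three massive Dirac neutrinos, the lepton equations have the form (2) with $(Y_u,Y_d)$ replaced by $(Y_e,Y_\nu)$ and with $\epsilon=3g_1^2$ [11]. Statements (i), (iii) and (iv), and formulas (12) and (13), therefore hold for leptons as well. One takes $r=(g_1/g_1(0))^{18/41}$, and varies $g_2$ wherever $g_3$ is varied below. The lepton form is positive definite. In fact (7) gives $XH_\nu X=H_e$, so every eigenvalue of $X$ is at least $m_e/\max m_\nu>1$, and $W(0)>0$.

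We now prove (i). Put $A=Y_u^\dagger Y_u$. Since $Y_u^\dagger H_uY_u=A^2$ and $Y_u^\dagger H_dY_u=K^2$, equation (2) gives

$$
\dot A=2\gamma_uA+3(A^2-K^2).
$$

With (5) and (6), this becomes

$$
\dot X=-\epsilon X+3(XKX-K).
\tag{22}
$$

This is the key point: the flow is a matrix Riccati equation whose coefficients are all diagonal. The linearization of a Riccati equation by particular solutions, which we use next, is classical [15]. Equations of the type (22) also occur in the balancing flows of control theory [16].

By (8), $P$ and $Q$ are diagonal solutions of (22). The right-hand side of (8) equals $\epsilon\ge0$ at $x=-1$, equals $-3k_i<0$ at $x=0$, and equals $-\epsilon\le0$ at $x=1$. Since distinct solutions cannot meet, $p_i$ and $q_i$ exist throughout and satisfy

$$
-1\le q_i<0,\qquad q_i<p_i\le1 .
$$

Thus $P-Q$ and $X-Q$ are positive, and (9) is well defined.

The difference $B=X-Q$ obeys

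$$
\dot B=-\epsilon B+3(BKB+KQB+BKQ),
$$

so its inverse $Z=B^{-1}$ obeys the linear equation

$$
\dot Z=\epsilon Z-3(KQZ+ZKQ)-3K .
\tag{23}
$$

The same equation holds for $(P-Q)^{-1}$. The inhomogeneous term cancels in the difference, leaving

$$
\dot W=\Big(\frac\epsilon2-3KQ\Big)W+W\Big(\frac\epsilon2-3KQ\Big).
\tag{24}
$$

The coefficients are diagonal, and (11) follows. Explicitly, for the fixed form $\langle a,b\rangle=a^\dagger W(0)\,b$ on $\mathbb C^3$, the vectors are ${\bf w}_i(t)=\Lambda_{ii}(t)\,{\bf e}_i$. This argument works for any number of generations.

For (ii), set $\epsilon=0$ and $Q=-1$ in (11), which gives (12). In particular $\ln|W_{ii}|$ increases by $2\sigma k_i(0)$, so all the quantities (13) are constant.

These quantities, together with $k_3$ and $\ln|W_{33}|$, determine $K$ and locally determine $W$ up to rephasing. Since $X=(1+W)(1-W)^{-1}$, they form ten local coordinates on the parameter space. In these coordinates a function $F$ evolves as

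$$
\dot F=2\gamma_u\,k_3\frac{\partial F}{\partial k_3}+6k_3\frac{\partial F}{\partial\ln|W_{33}|}.
$$

If this vanishes for all $g_3$, both derivatives vanish. Hence (13) is a complete set.

To obtain (14), note from (7) and (10) that

$$
{\rm Tr}(H_u+H_d)={\rm Tr}\,K(X+X^{-1})
=s\Big[2\,{\rm Tr}K_0+4\,{\rm Tr}\,K_0W^2(1-W^2)^{-1}\Big].
$$

On the other hand, $dW/d\sigma=K_0W+WK_0$ implies

$$
\frac{d}{d\sigma}\ln\det(1-W^2)=-4\,{\rm Tr}\,K_0W^2(1-W^2)^{-1}.
$$

Since $\dot\sigma=3s$, these two identities give

$$
\frac{d\ln\Delta}{dt}=-3\,{\rm Tr}(H_u+H_d).
\tag{25}
$$

Without lepton Yukawa couplings, (3) and (5) then yield

$$
\frac{d}{dt}\ln(s\Delta^2)=-\tfrac92g_2^2-16g_3^2=\frac{d\ln G}{dt}.
$$

Thus $s\Delta^2=G$ and $\Delta^2\dot\sigma=3G$, which is (14). As a check, when only the top coupling survives, $\Delta\to1-\sigma y_t^2(0)$, and one recovers the familiar solution $y_t^2=y_t^2(0)\,G/[1-9y_t^2(0)\int_0^tG\,dt']$.

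We turn to (iii). Fix either an invariant function $F(K,X)$ or a hypersurface $\Sigma$ preserved by the flow, in both cases unchanged by rephasings of $X$. Call a vector field *admissible* if it annihilates $F$, or is tangent to $\Sigma$. Admissible fields are closed under Lie brackets and under linear combinations with smooth coefficients.

At fixed Yukawa matrices, $\gamma_u+\gamma_d$ and $\epsilon$ can be varied independently through $g_3$ and $g_1$. By (5) and (22), three fields are then separately admissible: the overall scaling of $K$, and the fields $\delta X=X$ and $\delta X=XKX-K$ at fixed $K$.

We denote a field at fixed $K$ by its value $\delta X$. The Lie bracket is $[\![U,V]\!]=\partial_UV-\partial_VU$, where $\partial_U$ is the derivative in the direction $U$. First,

$$
[\![X,\,XKX-K]\!]=XKX+K ,
$$

so $K$ and $XKX$ are admissible. Next,

$$
[\![K,[\![K^n,XKX]\!]]\!]=2K^{n+2},
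$$

so $K^3$ and $K^5$ are admissible. Because the $k_i$ are positive and distinct, each diagonal projector $\Pi_i={\bf e}_i{\bf e}_i^\dagger$ is a combination of $K,K^3,K^5$, and is admissible. Finally,

$$
[\![\Pi_i,XKX]\!]=k_i(\Pi_iX+X\Pi_i),\qquad
[\![\Pi_1X+X\Pi_1,\,XKX]\!]=2k_1X\Pi_1X .
\tag{26}
$$

Let $z=X_{12}X_{23}X_{31}$, and consider a point with ${\rm Im}\,z\ne0$. The admissible fields act as follows.

- The fields $\Pi_i$ change the three diagonal entries independently, and nothing else.
- The fields $\Pi_iX+X\Pi_i$ change the three off-diagonal moduli independently, and no phases.
- The rephasings give the two phase changes that leave $\arg z$ fixed.
- The field $X\Pi_1X$ gives $\delta\ln z=2X_{11}+|X_{12}X_{13}|^2/z$, so it changes $\arg z$.

Together they span all nine directions in $X$.

For an invariant function, it follows that $\partial F/\partial X=0$ wherever ${\rm Im}\,z\ne0$, and hence everywhere by continuity. As $F$ is also unchanged by scaling $K$, it depends locally only on $k_1/k_3$ and $k_2/k_3$. This proves the first part of (iii).

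For the second part, (7) gives $[H_u,H_d]=X^{-1/2}[X,K^2]X^{-1/2}$, whence

$$
\det[H_u,H_d]=\frac{2i\,(k_2^2-k_1^2)(k_3^2-k_2^2)(k_1^2-k_3^2)}{\det X}\;{\rm Im}\,z .
\tag{27}
$$

This determinant is nonzero precisely when the masses in each charge sector are nondegenerate and CP is violated [17]. At such a point, the tangent space of a preserved hypersurface therefore contains all directions in $X$ and the scaling of $K$. These make up the common kernel of $dI_+$ and $dI_-$.

If the hypersurface is a relation among masses, its tangent space also contains every variation of the CKM matrix at fixed masses. Such variations leave $\det(H_uH_d)$ fixed, while

$$
{\rm Tr}\,[(H_uH_d)^{\pm1}]=\sum_{\alpha,i}(y_\alpha y_i)^{\pm2}|V_{\alpha i}|^2 .
$$

At a CP-violating point, the four $|V_{\alpha i}|^2$ with $\alpha=u,c$ and $i=d,s$ can be varied independently. The derivatives of the two traces with respect to them are

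$$
(y_\alpha^2-y_t^2)(y_i^2-y_b^2)\qquad\text{and}\qquad
\frac{(y_\alpha^2-y_t^2)(y_i^2-y_b^2)}{y_\alpha^2y_t^2y_i^2y_b^2}.
$$

These gradients are not proportional, because the masses are nondegenerate. So the CKM variations change $I_+$ and $I_-$ independently, and the tangent space contains every direction. This contradicts $\nabla f\ne0$ and completes the proof of (iii).

It remains to prove (iv). Since $\dot r=\epsilon r$, equation (22) gives

$$
\frac{d(rX)}{dt}=\frac3r\big[(rX)K(rX)-K\big]-3(r-r^{-1})K .
$$

Put $E=(1+rX)^{-1}$ and $R=EKE$. Using $\widetilde W=1-2E$ and $E\,rX=1-E$, we obtain

$$
\frac{d\widetilde W}{dt}=\frac3r\big(K\widetilde W+\widetilde WK\big)-6(r-r^{-1})R .
\tag{28}
$$

The first term drops out of the angles, leaving the exact identity

$$
\frac{d\ln\widetilde\Theta_{ij}}{dt}=3(r-r^{-1})
\Big[k_iE_{ii}+k_jE_{jj}+k_l\frac{E_{il}E_{lj}}{E_{ij}}
+\frac{R_{ii}}{\widetilde W_{ii}}+\frac{R_{jj}}{\widetilde W_{jj}}\Big].
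\tag{29}
$$

The matrices $E$ and $R$ are positive. From $E\le(rX)^{-1}$, $E^2\le(4rX)^{-1}$ and ${\rm Tr}KX^{-1}={\rm Tr}H_d$, we get

$$
k_iE_{ii}+k_jE_{jj}\le\frac{{\rm Tr}H_d}{r},\qquad
R_{ii}+R_{jj}\le\frac{{\rm Tr}H_d}{4r}.
\tag{30}
$$

Also $|E_{il}E_{lj}/E_{ij}|=\frac12|\widetilde W_{ll}|\,|\widetilde\Theta_{il}\widetilde\Theta_{lj}/\widetilde\Theta_{ij}|$, with $|\widetilde W_{ll}|<1$. Substitution in (29) gives (17). The diagonal entries of (28), together with (30), give (18).

To summarize, the invariance of angles found in [3] below the electroweak scale has an exact one-loop counterpart above it, once the vectors include the mixing and are referred to the running solutions (8). The reason is that the Yukawa equations reduce to a Riccati equation with diagonal coefficients. At zero hypercharge coupling this yields the exact solution and a complete set of eight invariants. With hypercharge, exactly two invariants of the quark Yukawa matrices alone remain, and the explicit angles of (iv) are conserved up to the bound (17).
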